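\documentclass[10pt]{elsarticle}
\usepackage{geometry, enumerate, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\olK}{\overline{K}}
\newcommand{\olR}{\overline{R}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uu}{\underline{u}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

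\begin{frontmatter}

\title{Regular Bases and a Legendre Formula for Integer-valued Polynomials on Matrix Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $V$ be a discrete valuation ring with fraction field $K$ and residue field $\F_q$, and let $\Int_K(M_n(V))$ be the ring of polynomials over $K$ that map the matrix ring $M_n(V)$ into itself. For every $n$ we construct a regular basis of the integral closure of this ring. Its denominators are given by an explicit recursion that depends only on $q$ and $n$. Such a description was previously available only for $n\le 2$.

For $\Int_K(M_n(V))$ itself we prove an analogue of Legendre's formula: the largest denominator in degree $m$ has valuation
\[
\frac{m}{(q-1)+(q^2-1)+\cdots+(q^n-1)}+O(\log m).
\]
The recursion gives this valuation exactly, outside a set of degrees of upper density at most $38q^{-\ce{n/2}}$. These estimates extend to all $\Int_K$-decomposable algebras of finite type over a Dedekind domain with finite residue rings. We deduce a Stirling formula for $M_n(\Z)$ and an asymptotic count of the scalar polynomial functions on $M_n(\Z/p^k\Z)$. We also find the least degree of a polynomial that is integral over $\Int_K(M_n(V))$ without belonging to it.\\

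\noindent MSC Primary 13F20 Secondary 11S05, 13B22, 16H10
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $D$ be a Dedekind domain with finite residue rings and fraction field $K$. Let $A$ be a torsion-free $D$-algebra, finitely generated as a $D$-module, with $A\cap K=D$, and put $B=K\otimes_D A$. Two sets of integer-valued polynomials are attached to $A$:
\[
\Int(A)=\{g\in B[X]\mid g(A)\subseteq A\},\qquad \Int_K(A)=\Int(A)\cap K[X].
\]
When $A=D$, both are the classical ring $\Int(D)$ studied in \cite{CaCh}. The theory of that ring begins with an explicit list of its elements.

\begin{Ex}\label{classical}
The polynomials $X(X-1)\cdots(X-m+1)/m!$ form a \emph{regular basis} of $\Int(\Z)$, that is, a module basis with one member of each degree. The exponent of a prime $p$ in the denominator is given by Legendre's formula,
\[
\sum_{j\ge1}\fl{m/p^j}=\frac{m}{p-1}+O(\log m).
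\]
P\'olya and Ostrowski extended this to number rings (see \cite[Chap.~II]{CaCh}), and Bhargava \cite{Bha1} to subsets of Dedekind domains. The same exponents govern Kempner's count \cite{Kem} of the polynomial functions on $\Z/p^k\Z$.
\end{Ex}

Our purpose is to carry this example over to matrix rings. These are the basic case of the noncommutative theory. Frisch \cite[Thm.~7.2]{Fri} showed that $\Int(M_n(D))\cong M_n(\Int_K(M_n(D)))$. Peruginelli and Werner \cite{PWdec}, extending \cite{Wer}, classified the algebras for which $\Int(A)=\Int_K(A)\otimes_DA$. They call these algebras \emph{$\Int_K$-decomposable}, and they prove that each completion of such an algebra is a direct sum of copies of a matrix ring over a discrete valuation ring (DVR). For all of these algebras, the description of $\Int(A)$ is thereby reduced to that of
\[
R_n=\Int_K(M_n(V)),
\]
where $V$ is a DVR with uniformizer $\pi$ and finite residue field $\F_q$.

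Several qualitative questions in the subject are now settled. The integral closure $\olR_n$ of $R_n$ consists of the polynomials with integral values at all integral elements of degree at most $n$ \cite{LopWer, PWclos}. The Pr\"ufer domains of the form $\Int_K(A)$ have been classified \cite{PWpruf}, and $\Int(A)$ is now known not to be a ring in general \cite{Hav}. Much less is known about which polynomials belong to $R_n$ or $\olR_n$. Write $\pi^{\mu(m)}$ and $\pi^{\lambda(m)}$ for the largest denominators that occur in degree $m$ in $R_n$ and $\olR_n$, respectively. The first nonzero term of $\mu$ is located by a theorem of Brawley, Carlitz, and Levine \cite{BCL}, and the terms smaller than $q$ are determined by \cite[Thm.~4.10]{PWprop}. For $n=2$ and $V=\Z_{(p)}$, Evrard and Johnson \cite{EvrJoh} studied both sequences and obtained recursive formulas for $\lambda$ and a regular basis of $\olR_2$. They worked in a quaternion division algebra, and Sodhi \cite{Sod} pursued this approach for division algebras of prime index. For $n\ge3$, however, a division algebra of index $n$ does not contain elements of every degree up to $n$. The difficulty of finding $\mu$ and $\lambda$ for general $n$ is pointed out in \cite{PWprop}. To our knowledge, even their growth rate has not been determined for any $n\geq 3$.

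We define two sequences $a_{q,n}$ and $\ua_{q,n}$ by an elementary recursion along the Farey fractions of order $n$. We prove that
\[
\ce{\ua_{q,n}(m)}\le\mu(m)\le\lambda(m)=\fl{a_{q,n}(m)},
\]
and we construct polynomials that realize the two outer terms (Theorem \ref{basis theorem}). This gives a regular basis of $\olR_n$ for all $n$ and all $V$. In particular, $\lambda$ is the same for all $V$ with a given residue field, although wild ramification makes the extensions of degree at most $n$ vary considerably with $K$. We then show that the growth rate of the recursion has a closed form. With
\[
C=(q-1)+(q^2-1)+\cdots+(q^n-1),
\]
Theorem \ref{Legendre} gives, for every $m\ge1$,
\[
\frac mC-\frac{2}{n+1}\log_q m-2n\le\mu(m)\le\lambda(m)\le\frac mC .
\]
The logarithmic order of the error is best possible. On average the two rings are much closer than this: the upper mean value of $\lambda(m)-\mu(m)$ is at most $38q^{-\ce{n/2}}$ (Theorem \ref{mean gap}). So, once $q$ or $n$ is large, we obtain the exact value of $\mu(m)$, and a member of a regular basis of $R_n$, in all but a small proportion of the degrees. We do not determine $\mu(m)$ exactly in the remaining degrees.

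The methods have several sources. The use of shuffles to compute characteristic sequences and their limits is taken from Johnson \cite{Joh} and from \cite{EvrJoh}. The shift that distinguishes $\ua_{q,n}$ from $a_{q,n}$ is modeled on Bhargava's $r$-removed orderings \cite{Bha2}. Our bases are products of MacLane's key polynomials \cite{Mac}. Stainsby \cite{Sta} used such products to solve the corresponding extremal problem for the finite set of roots of one polynomial.

Section \ref{sequences} defines the recursion, Section \ref{bases} constructs the bases, and Section \ref{growth} proves the two estimates. Section \ref{applications} contains the applications. There we treat the null polynomials of $M_n(V/\pi^kV)$ (Corollary \ref{null}), and we answer the optimality question of \cite[Sec.~4]{PWprop} for all $n$ and $V$ (Corollary \ref{optimal}). We then pass to $\Int_K$-decomposable algebras (Theorem \ref{decomposable}), and finish with matrix versions of Ostrowski's criterion and Stirling's formula.

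\section{Characteristic Sequences and Shuffles}\label{sequences}

Until Section \ref{global}, $V$ is a DVR with fraction field $K$, uniformizer $\pi$, and residue field $\F_q$.

\begin{Def}
Let $R$ be a ring with $V[X]\subseteq R\subseteq\Int(V)$. The \emph{characteristic sequence} of $R$ assigns to $m\ge0$ the largest integer $k_m$ such that $g_m/\pi^{k_m}\in R$ for some monic $g_m\in V[X]$ of degree $m$. We write $\mu$ and $\lambda$ for the characteristic sequences of $R_n$ and $\olR_n$.
\end{Def}

Any such polynomials $g_m/\pi^{k_m}$ form a regular basis of $R$. Indeed, suppose that $g/\pi^k\in R$, where $k>0$ and $g\in V[X]\setminus\pi V[X]$ has degree $m$. By Hensel's lemma the ideal $(g,\pi^k)$ of $V[X]$ contains a monic polynomial of degree at most $m$. Hence $k\le k_m$, and we can cancel the leading term of $g/\pi^k$ and use induction on $m$.

By \cite[Cor.~16]{PWclos}, $\olR_n$ is the set of $g\in K[X]$ such that $g(z)$ is integral over $V$ whenever $z\in\olK$ is integral over $V$ and of degree at most $n$ over $K$. Equivalently, the characteristic polynomial of $g(M)$ has coefficients in $V$ for every $M\in M_n(V)$. This is a closed condition on $M$ in the $\pi$-adic topology, and so is the condition $g(M)\in M_n(V)$. Moreover, the membership of $g/\pi^k$ in $R_n$ or $\olR_n$ depends only on $g$ modulo $\pi^k$. Thus $\mu$ and $\lambda$ do not change when $V$ is completed, and bases over the completion give bases over $V$ by approximating the numerators.

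In what follows, a \emph{sequence} is a nondecreasing unbounded sequence $u(0),u(1),\ldots$ of rational numbers with $u(0)=0$. We put $N_u(y)=\#\{m\mid u(m)<y\}$, so that $u(m)\ge y$ if and only if $m\ge N_u(y)$.

\begin{Def}
The \emph{shuffle} $u\wedge u'$ is the sequence that lists the terms of $u$ and $u'$, with multiplicity, in nondecreasing order. The shuffle of $t$ copies of $u$ is denoted by $u^{\wedge t}$.
\end{Def}

If $u=\bigwedge_k u_k^{\wedge t_k}$, then $N_u=\sum_kt_kN_{u_k}$, and therefore
\begin{equation}\label{maxmin}
u(m)=\max\Big\{\min_k u_k(m_k)\ \Big|\ \sum_kt_km_k\le m\Big\}.
\end{equation}
From now on, $\psi$ denotes a monic irreducible polynomial in $Y$ over a finite field, and $f$ denotes its degree.

\begin{Def}\label{recursion}
Let $0=s_0<s_1<\cdots<s_r=1$ be the fractions in $[0,1]$ with denominator at most $n$. Let $e_i$ be the reduced denominator of $s_i$, and let $\ell_i=s_i-s_{i-1}$. We define sequences $a_1,\ldots,a_r$ and $b_0,\ldots,b_r$, and write $a_{q,n}=a_r$ and $b_{q,n}=b_0$. The rules are that $b_r=b_0$ and that, for $1\le i\le r$,
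\begin{align}
b_{i-1}(m)&=a_i(m)+\ell_i\,m,\label{edge}\\
a_i&=b_i\wedge\bigwedge_{\psi}u_{i,\psi}^{\wedge e_if},\qquad\text{where}\quad u_{i,\psi}=\frac1{e_i}\,b_{q^f,\fl{n/(e_if)}}.\label{vertex}
\end{align}
Here $\psi\neq Y$ runs over the monic irreducible polynomials in $\F_q[Y]$ with $e_if\le n$.

The \emph{lower sequences} $\ua_i,\ub_i,\uu_{i,\psi},\ua_{q,n},\ub_{q,n}$ are defined by the same rules, with the term $\ell_im$ in \eqref{edge} replaced by $\ell_i\max(m-n+1,0)$.
\end{Def}

For $i=r$, rule \eqref{vertex} reads
\begin{equation}\label{top}
a_{q,n}=\bigwedge_{\deg\psi\le n}\big(b_{q^f,\fl{n/f}}\big)^{\wedge f},
\end{equation}
where $\psi=Y$ is now included. The linear $\psi$ contribute $b_{q,n}^{\wedge q}$, and every $u_{i,\psi}$ with $e_if>1$ belongs to a smaller value of $n$. By \eqref{maxmin}, $a_r(m)$ involves $b_0(j)$ only for $j\le m/q$. So the definition proceeds by induction on $n$, then on $m\ge1$, and for fixed $m$ in the order $a_r,b_{r-1},a_{r-1},\ldots,b_0$. We call this \emph{induction along the recursion}. It shows that every lower sequence is bounded above by its counterpart, and that
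\begin{equation}\label{zeros}
\ua_i(m)=\ub_{i-1}(m)=0\qquad\text{for } m<n.
\end{equation}
When $n=1$ we have $\ua_{q,1}(m)=a_{q,1}(m)=\sum_{j\ge1}\fl{m/q^j}$ and $b_{q,1}(m)=m+a_{q,1}(m)$.

\section{Regular Bases via Key Polynomials}\label{bases}

In this section we show that the recursion computes $\lambda$ and bounds $\mu$. We may and do assume that $V$ is complete. Let $v$ be the valuation on $\olK$ with $v(\pi)=1$. Let $\Omega=\{z\in\olK\mid v(z)\ge0\}$, and let $\Lambda$ be the set of elements of $\Omega$ of degree at most $n$. The $K$-automorphisms of $\olK$ preserve $v$, and the degree of a finite extension of $K$ is the product of its ramification index and its residue degree. Roots are always counted with multiplicity, so no separability assumption is needed.

For $\theta\in\olK$ and $\rho\in\Q$, the \emph{closed} and \emph{open discs of level $\rho$} about $\theta$ are given by $v(z-\theta)\ge\rho$ and $v(z-\theta)>\rho$. The closed disc $\Delta$ determines the Gauss valuation
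\[
\omega\Big(\sum_jc_j(X-\theta)^j\Big)=\min_j\,(v(c_j)+j\rho)
\]
on $\olK[X]$. It does not depend on the choice of center, and $\omega(X-y)=\min(\rho,v(\theta-y))$. We use two standard facts about nonzero polynomials $g,g'$.
\begin{enumerate}
\item[(G1)] For $z\in\Delta$ we have $v(g(z))\ge\omega(g)$. Equality holds if $g$ has no root in the open disc of level $\rho$ about $z$.
\item[(G2)] If $\omega(g-g')>\omega(g)$, then $g$ and $g'$ have the same number of roots in each open disc of level $\rho$ inside $\Delta$.
\end{enumerate}
The first is checked on linear factors. For the second, transform $\Delta$ into $\Omega$ by an affine substitution. After a common scaling, $g$ and $g'$ then have the same nonzero reduction.

\begin{Def}\label{cell}
Let $\phi\in V[X]$ be monic and irreducible of degree $d$, with a root $\theta$. Let $\varepsilon$ be the ramification index of $K(\theta)$ and $\F_Q$ its residue field, and let $0\le\tau\in\frac1\varepsilon\Z$. The set
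\[
U=\{z\in\olK\mid v(\phi(z))>\tau\},
\]
together with the pair $(\phi,\tau)$, is a \emph{cell} if it contains no element of degree less than $d$. We call $\phi$ its \emph{key polynomial} and $(d,\varepsilon,Q)$ its \emph{type}. For rational $s\ge0$, put $\sigma_s=\tau+s/\varepsilon$ and
\[
U[s]=\{z\mid v(\phi(z))\ge\sigma_s\},\qquad U(s)=\{z\mid v(\phi(z))>\sigma_s\}.
\]
\end{Def}

These sets lie in $\Omega$. If $\theta$ is a root of $\phi$ nearest to $z$ and $\rho=v(z-\theta)$, then $v(\phi(z))=\sum_{\theta'}\min(\rho,v(\theta-\theta'))$, summed over the roots of $\phi$. This function of $\rho$ is strictly increasing and piecewise linear, and it is the same for every root $\theta$. Hence there is $\rho_s\in\Q$ such that $U[s]$ is the union of the conjugates of the closed disc $\Delta_s$ of level $\rho_s$ about $\theta$. Likewise, $U(s)$ is the union of the conjugates of the corresponding open disc. The Gauss valuations of the conjugates of $\Delta_s$ agree on $K[X]$, and we denote their restriction by $\omega_s$. Thus $\omega_s(\phi)=\sigma_s$.

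The next two lemmas belong in substance to the theory of key polynomials and minimal pairs \cite{Mac, APZ, FGMN}. We prove them in the form that we need. The remainder of $g$ on division by a monic polynomial $h$ is written $g\bmod h$.

\begin{Lem}\label{cell lemma}
Let $U$ be a cell and let $s\ge0$ be rational. All polynomials below are in $K[X]$.
\begin{enumerate}[(1)]
\item Let $g\ne0$ have degree less than $d$. Then $\omega_s(g)=v(g(\theta))$. If $v(z-\theta)>\rho_0$, then $g(z)/g(\theta)$ is a unit with residue $1$, and the value group and residue field of $K(z)$ contain those of $K(\theta)$. In particular, $d$ divides the degree of every element of $U$.
\item If $g$ is monic of degree $dj$ with all its roots in $U[s]$, then $\omega_s(g)=j\sigma_s$, and $v(g(z))=j\,v(\phi(z))$ for $z\notin U[s]$.
\item Let $h$ be monic with all its roots in $U[s]$. If $g=g_0+g_1h$ and $\deg g_0<\deg h$, then $\omega_s(g)=\min(\omega_s(g_0),\omega_s(g_1h))$. In particular, $\omega_s(g\bmod h)\ge\omega_s(g)$.
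\item If $\deg g_j<d$ for all $j$, then $\omega_s(\sum_jg_j\phi^j)=\min_j\,(v(g_j(\theta))+j\sigma_s)$.
\item Let $h$ be as in (3), and let $h=\prod_kh_k$ with each $h_k$ monic. Suppose that no open disc of level $\rho_s$ contains roots of two different factors. Then $\omega_s(g\bmod h)\ge\min_k\omega_s(g\bmod h_k)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A root $y$ of $g$ lies outside $U$, so $v(\theta-y)\le\rho_0$. Hence the Gauss valuation of $X-y$ on $\Delta_s$ is $v(\theta-y)$, and $(z-y)/(\theta-y)$ has residue $1$. The remaining assertions follow because every nonzero element of $K(\theta)$ has the form $g(\theta)$.

(2) The conjugates of $\Delta_s$ are permuted transitively. So the roots of $g$ are divided equally among them, and the same is true of $\phi^j$. As $y$ runs over one of these discs, the Gauss valuation of $X-y$ on $\Delta_s$ is constant, and so is $v(z-y)$. Thus $g$ and $\phi^j$ have the same values.

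(3) Otherwise $g_0\ne0$ and $\omega_s(g)>\omega_s(g_0)=\omega_s(g_1h)$. By (G2), $g_0$ has as many roots in $U[s]$ as $g_1h$, hence at least $\deg h$ roots. This is impossible.

(4) Apply (3) repeatedly with $h=\phi$, and use (1).

(5) We may replace $g$ by $g\bmod h$ and assume that $g\neq0$. Suppose that $\omega_s(g\bmod h_k)>\omega_s(g)$ for every $k$. Then (G2) applies to $g$ and a nonzero multiple of $h_k$. So $g$ has at least $\deg h_k$ roots in the open discs of level $\rho_s$ that contain roots of $h_k$. Summing over $k$ gives $\deg g\ge\deg h$, a contradiction.
\end{proof}

\begin{Lem}\label{subdivision}
Let $U$ be a cell of type $(d,\varepsilon,Q)$, and let $s>0$ have reduced denominator $e$. Then $U[s]\setminus U(s)$ is a disjoint union of cells $U_\psi$, indexed by the monic irreducible $\psi\ne Y$ in $\F_Q[Y]$. The cell $U_\psi$ has type $(def,\varepsilon e,Q^f)$ and parameter $\tau_\psi=ef\sigma_s$. It is a union of open discs of level $\rho_s$, and its valuation $\omega_0$ is the valuation $\omega_s$ of $U$.
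\end{Lem}
\begin{proof}
Since $e\sigma_s\in\frac1\varepsilon\Z$, there is $H\in K[X]$ of degree less than $d$ with $v(H(\theta))=e\sigma_s$. Lift $\psi$ to a monic polynomial $\sum_{j=0}^fc_jY^j$ over the valuation ring of $K(\theta)$. Choose $g_j\in K[X]$ of degree less than $d$ with $g_j(\theta)=c_jH(\theta)^{f-j}$, and set
\begin{equation}\label{key}
\phi_\psi=\sum_{j=0}^fg_j\phi^{ej},\qquad U_\psi=\{z\mid v(\phi_\psi(z))>ef\sigma_s\}.
\end{equation}
Then $\phi_\psi$ is monic of degree $def$. For rational $t$ with $0\le t<s$, Lemma \ref{cell lemma}(4) gives $\omega_t(\phi_\psi-\phi^{ef})>\omega_t(\phi^{ef})$. By (G2), all roots of $\phi_\psi$ lie in $U[t]$ for every such $t$, and hence in $U[s]$. So $\phi_\psi\in V[X]$, and Lemma \ref{cell lemma}(2) shows that $U_\psi\subseteq U[s]$.

For $z\in\Delta_s$, let $\xi(z)$ be the residue of $\phi(z)^e/H(z)$. It vanishes exactly when $z\in U(s)$. By Lemma \ref{cell lemma}(1), the element $\phi_\psi(z)/H(z)^f$ is integral with residue $\psi(\xi(z))$. Thus $z\in U_\psi$ if and only if $\psi$ is the minimal polynomial of $\xi(z)$ over $\F_Q$. Every point of $U[s]$ has a conjugate in $\Delta_s$, and the sets $U_\psi$ are stable under conjugation. Hence they partition $U[s]\setminus U(s)$.

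Let $z\in U_\psi\cap\Delta_s$. The value group of $K(z)$ contains $1/\varepsilon$ and $\sigma_s$, hence $1/(\varepsilon e)$. Its residue field contains $\F_Q(\xi(z))=\F_{Q^f}$. So $z$ has degree at least $def$. Taking for $z$ a root of $\phi_\psi$, we see that $\phi_\psi$ is irreducible and that $U_\psi$ is a cell of the stated type. Finally, this root is a center of $\Delta_s$, and $\omega_s(\phi_\psi)=\tau_\psi$ by Lemma \ref{cell lemma}(2). This proves the last sentence.
\end{proof}

When $s=1$, the set $U(1)$ is itself a cell of type $(d,\varepsilon,Q)$, defined by $(\phi,\sigma_1)$. Similarly, $\Omega$ is the disjoint union of the cells defined by $(\phi_\psi,0)$, where $\psi$ runs over all monic irreducibles in $\F_q[Y]$ and $\phi_\psi$ is a monic lift of $\psi$. These have type $(f,1,q^f)$, and they are unions of open discs of level $0$.

\begin{Def}\label{region}
Let $U$ be a cell of type $(d,\varepsilon,Q)$ with $d\le n$. Put $n'=\fl{n/d}$, and form $s_i$, $a_i$, $b_i$ as in Definition \ref{recursion} for the pair $(Q,n')$. The \emph{regions} of $U$ are the sets $U[s_i]$ for $1\le i\le r$ and $U(s_i)$ for $0\le i<r$. We attach to them the sequences $a_i$ and $b_i$, respectively, together with the data $\phi$, $d$, $\varepsilon$, $\sigma=\sigma_{s_i}$, and $\omega=\omega_{s_i}$. We also count $\Omega$ as a region. It has the sequence $a_{q,n}$, the data $\phi=X$, $d=\varepsilon=1$, $\sigma=0$, and its own Gauss valuation $\omega$.

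For a region $W$, let $\mcP_W(m)$ be the set of monic $g\in K[X]$ of degree $dm$ with all roots in $W$. For such $g$, put
\[
\nu_W(g)=\varepsilon\Big(\inf_{z\in W\cap\Lambda}v(g(z))-m\sigma\Big),\qquad
\unu_W(g)=\varepsilon\Big(\inf_h\omega(g\bmod h)-m\sigma\Big).
\]
Here $h$ runs over the nonconstant monic polynomials in $K[X]$ of degree at most $n$ with all roots in $W$.
\end{Def}

Both quantities are nonnegative, by (G1) and Lemma \ref{cell lemma}(2),(3).

\begin{Prop}\label{extremal}
Let $W$ be a region with sequence $u$, let $\uu$ be the corresponding lower sequence, and let $m\ge0$.
\begin{enumerate}[(1)]
\item The maximum of $\nu_W$ on $\mcP_W(m)$ is $u(m)$.
\item Some $g\in\mcP_W(m)$ satisfies $\unu_W(g)\ge\uu(m)$.
\end{enumerate}
In both parts, the polynomial can be taken to be a product of key polynomials of degree at most $n$.
\end{Prop}
\begin{proof}
We use induction along the recursion, treating all cells at once. For $m=0$ take $g=1$. There are two kinds of inductive step.

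\emph{Step 1: $W=U(s_{i-1})$.} Let $W'=U[s_i]$, with data $\sigma'=\sigma+\ell_i/\varepsilon$ and $\omega'$. A rational number strictly between $s_{i-1}$ and $s_i$ has denominator greater than $n'$. By Lemma \ref{subdivision}, every element of $W\setminus W'$ therefore has degree greater than $n$. So $W\cap\Lambda=W'\cap\Lambda$, and
\[
\nu_W(g)=\nu_{W'}(g)+\ell_im\qquad\text{for } g\in\mcP_{W'}(m).
\]
Suppose that $g\in\mcP_W(m)$ has a monic irreducible factor $g_1$ with a root $y\notin W'$. Its degree has the form $dj$, by Lemma \ref{cell lemma}(1). Since $g_1$ has no root in $W'$, the value $v(g_1(z))$ is constant on $W'$. Computing the resultant of $g_1$ and $\phi$ in two ways, we obtain, for $z\in W'$,
\[
v(g_1(z))=v(g_1(\theta))=j\,v(\phi(y))<j\sigma'\le v(\phi(z)^j).
\]
Thus replacing $g_1$ by $\phi^j$ does not decrease $\nu_W(g)$. We may therefore restrict to $\mcP_{W'}(m)$, and (1) follows from \eqref{edge}.

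For (2), the polynomials $h$ in Definition \ref{region} are the same for $W$ and $W'$. Their degrees are multiples of $d$, hence at most $dn'$. So the expansion of $g\bmod h$ in powers of $\phi$ has no exponent above $n'-1$. Lemma \ref{cell lemma}(4) gives $\omega(g\bmod h)\ge\omega'(g\bmod h)-(n'-1)\ell_i/\varepsilon$, and hence
\[
\unu_W(g)\ge\unu_{W'}(g)+\ell_i(m-n'+1)\qquad\text{for } g\in\mcP_{W'}(m).
\]
This proves (2) when $m\ge n'$. When $m<n'$, we have $\uu(m)=0$ by \eqref{zeros}, and $g=\phi^m$ will do.

\emph{Step 2: $W=U[s_i]$ or $W=\Omega$.} Divide $W$ into pieces $W_k$. For $U[s_i]$ the pieces are $U(s_i)$ and the cells of Lemma \ref{subdivision}, where $U(1)$ is regarded as a new cell. For $\Omega$ they are the cells listed after that lemma, and we read $i=r$ and $Q=q$ below. Each piece is a union of open discs of the level of $W$, and each has the same valuation $\omega$ as $W$. Its other data are $dt_k$, $\varepsilon\eta_k$, and $t_k\sigma$, where $(t_k,\eta_k)=(1,1)$ for $U(s_i)$ and $(t_k,\eta_k)=(e_if,e_i)$ for the cell indexed by $\psi$. A piece meets $\Lambda$ exactly when $t_k\le n'$. If $u_k$ is the sequence of such a piece, then \eqref{vertex} says that
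\begin{equation}\label{pieces}
u=\bigwedge_{t_k\le n'}(u_k/\eta_k)^{\wedge t_k}.
\end{equation}

Write $g\in\mcP_W(m)$ as $\prod_kg_k$, where $g_k\in K[X]$ is monic of degree $dt_km_k$ and has its roots in $W_k$. Then $\sum_kt_km_k=m$. For $z\in W_k$ and $l\ne k$, we have $v(g_l(z))=t_lm_l\sigma$ by (G1) and Lemma \ref{cell lemma}(2). Consequently
\[
\nu_W(g)=\min_{t_k\le n'}\nu_{W_k}(g_k)/\eta_k .
\]
By induction, \eqref{maxmin} and \eqref{pieces}, this is at most $u(m)$. Conversely, choose integers $m_k$ that attain the maximum in \eqref{maxmin}, and choose optimal $g_k\in\mcP_{W_k}(m_k)$. Then
\begin{equation}\label{product}
g=\phi^{\,m-\sum t_km_k}\prod_kg_k
\end{equation}
satisfies $\nu_W(g)\ge u(m)$. When $i=r$, there are $Q$ pieces with $t_k=1$, and we must check that the induction applies to them. For the upper bound we use only one of these pieces, with $m_k$ least. For the construction we give all of them the same $m_k$. In both cases $m_k\le m/Q<m$, as required.

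For (2), choose the $m_k$ and $g_k$ according to the lower sequences, and form \eqref{product}. Given $h$, write $h=\prod h_k$, where each $h_k$ is monic and nonconstant with its roots in $W_k$. Only pieces that meet $\Lambda$ occur. Since $g\equiv(g/g_k)(g_k\bmod h_k)$ modulo $h_k$, Lemma \ref{cell lemma}(2),(3) give
\[
\omega(g\bmod h_k)\ge(m-t_km_k)\sigma+\omega(g_k\bmod h_k)\ge m\sigma+\frac{\unu_{W_k}(g_k)}{\varepsilon\eta_k}.
\]
Lemma \ref{cell lemma}(5) now yields $\unu_W(g)\ge\min_k\uu_k(m_k)/\eta_k=\uu(m)$.
\end{proof}

The proof is constructive: the polynomials are assembled by \eqref{product} from the key polynomials \eqref{key}. Let $G_m$ and $\underline G_m$ be those given by parts (1) and (2) for $W=\Omega$. If $V$ is not complete, we replace them by monic polynomials over $V$ that are congruent to them modulo $\pi^{\ce{a_{q,n}(m)}}$.

\begin{Thm}\label{basis theorem}
Let $V$ be any DVR with residue field $\F_q$, and let $n\ge1$.
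\begin{enumerate}[(1)]
\item We have $\lambda(m)=\fl{a_{q,n}(m)}$ for all $m$, and the polynomials $G_m/\pi^{\lambda(m)}$ form a regular basis of the integral closure of $\Int_K(M_n(V))$.
\item The polynomial $\underline G_m/\pi^{\ce{\ua_{q,n}(m)}}$ lies in $\Int_K(M_n(V))$. Hence
\[
\ce{\ua_{q,n}(m)}\le\mu(m)\le\fl{a_{q,n}(m)}.
\]
\end{enumerate}
\end{Thm}
\begin{proof}
We may assume that $V$ is complete. Then $\mcP_\Omega(m)$ is the set of all monic $g\in V[X]$ of degree $m$, and $g/\pi^k\in\olR_n$ if and only if $\nu_\Omega(g)\ge k$. This gives (1).

The number $k=\unu_\Omega(\underline G_m)$ is an integer, so $k\ge\ce{\ua_{q,n}(m)}$. If $h$ is the characteristic polynomial of $M\in M_n(V)$, then $\underline G_m\bmod h\in\pi^kV[X]$. By the Cayley--Hamilton theorem, $\underline G_m(M)\in\pi^kM_n(V)$. Since $\mu\le\lambda$, this gives (2).
\end{proof}

\section{Growth of the Characteristic Sequences}\label{growth}

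Reciprocal slopes add under shuffles, and slopes add in \eqref{edge}. The slope of $a_{q,n}$ should therefore be the value of a periodic continued fraction, with one step for each Farey fraction of order $n$. We evaluate it by exhibiting a solution of the underlying linear recurrence. Put
\[
C_n(q)=\sum_{j=1}^n(q^j-1),\qquad\beta_n(q)=\sum_{j=1}^n(1-q^{-j}).
\]
The argument is omitted when it is $q$. The degrees of the irreducible factors of $Y^{q^j}-Y$ add up to $q^j$. Hence, for $k\ge1$,
\begin{equation}\label{count}
\sum_{\deg\psi\le k}f\,\beta_{\fl{k/f}}(q^f)=\sum_{j=1}^k(1-q^{-j})\sum_{\deg\psi\mid j}f=C_k.
\end{equation}
The term $\psi=Y$ contributes $\beta_k$ to this sum.

\begin{Lem}\label{green}
For $0\le s\le1$, let
\[
\Gamma(s)=\int_0^1q^{-\sum_{j=1}^n\ce{js-x}}\,dx .
\]
Then $\Gamma(0)=1$, $\Gamma(1)=q^{-n(n+1)/2}$, and $e_i\Gamma(s_i)\le1$ for all $i$. On each interval $[s_{i-1},s_i]$, the function $\Gamma$ is affine, with slope $-J_i<0$. Moreover, $J_1=\beta_n$, $J_r=C_n\Gamma(1)$, and
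\begin{equation}\label{jump}
J_i-J_{i+1}=e_i^2\,\big(C_{\fl{n/e_i}}-\beta_{\fl{n/e_i}}\big)\,\Gamma(s_i)\qquad(0<i<r).
\end{equation}
\end{Lem}
\begin{proof}
The function $\Gamma$ is continuous, and its values at $0$ and $1$ are immediate. Let $s_{i-1}<s<s_i$. The fractional parts $\{js\}$, for $1\le j\le n$, are distinct points of $(0,1)$, and their order does not depend on $s$. The integrand is a step function of $x$ that is multiplied by $q$ at each of these points. Its successive values do not depend on $s$, while the point $\{js\}$ moves with speed $j$. So $\Gamma$ is affine on this interval, and
\begin{equation}\label{speed}
J_i=\sum_{j=1}^nj\cdot\big(\text{jump of the integrand at }\{js\}\big)>0.
\end{equation}

Now fix $i$, and put $e=e_i$ and $k=\fl{n/e}$. For $s=s_i$, the integrand has a constant value $A_l$ on $(l/e,(l+1)/e)$, where $0\le l<e$. Thus $e\Gamma(s_i)=\sum_lA_l$. Since $e\le n$, there is a jump at every $l/e$ with $0<l<e$, so $A_{l-1}\le A_l/q$. If $i>0$, then $A_{e-1}=q^{-\sum_j\fl{js_i}}\le1/q$. Hence $e\Gamma(s_i)\le1$.

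For $s$ near $s_i$, the points $\{js\}$ form one cluster for each class of $j$ modulo $e$. Within a cluster, $j$ increases from left to right if $s>s_i$, and it decreases if $s<s_i$. We compute the contribution of each cluster to \eqref{speed} by means of the identities
\[
\sum_{t=0}^{w-1}(w-t)(q^{t+1}-q^t)=C_w,\qquad\sum_{t=0}^{w-1}(t+1)(q^{t+1}-q^t)=q^w\beta_w .
\]
The cluster $j=e,2e,\ldots,ke$ lies just to the left of $1$ when $s<s_i$, and contributes $eC_kA_{e-1}$ to $J_i$. It lies just to the right of $0$ when $s>s_i$, and contributes $e\beta_kA_0$ to $J_{i+1}$. For $i=0$ and $i=r$ this is the only cluster, which gives the values of $J_1$ and $J_r$.

Let $0<i<r$ and $0<l<e$. The cluster near $l/e$ has $w$ points, where $w\in\{k,k+1\}$, and $A_l=q^wA_{l-1}$. Its contribution to $J_i-J_{i+1}$ is
\[
eA_{l-1}\sum_{t=0}^{w-1}(w-1-2t)(q^{t+1}-q^t)=e\,(C_wA_{l-1}-\beta_wA_l).
\]
Because $(q^w-1)A_{l-1}=(1-q^{-w})A_l$, the right side is unchanged if the subscript $w$ is replaced by $w-1$. So it equals $e(C_kA_{l-1}-\beta_kA_l)$ in both cases. Adding all the clusters gives $J_i-J_{i+1}=e(C_k-\beta_k)\sum_lA_l$, which is \eqref{jump}.
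\end{proof}

Set $J_{r+1}=\beta_n\Gamma(1)$, so that \eqref{jump} holds for $i=r$ as well. We assign a \emph{rate} to each sequence in the recursion:
\[
\rate(a_i)=\frac{J_i}{\Gamma(s_i)},\qquad\rate(b_i)=\frac{J_{i+1}}{\Gamma(s_i)},\qquad\rate(u_{i,\psi})=e_i\,\beta_{\fl{n/(e_if)}}(q^f).
\]
Then $a_{q,n}$ has rate $C_n$, and $b_{q,n}=b_0=b_r$ has rate $\beta_n$. Lemma \ref{green} and \eqref{count} give
\begin{equation}\label{rates}
\frac1{\rate(b_{i-1})}=\frac1{\rate(a_i)}+\ell_i,\qquad\rate(a_i)=\rate(b_i)+\sum_\psi e_if\,\rate(u_{i,\psi}).
\end{equation}
We write $\log_q^+y=\log_q\max(y,1)$.

\begin{Thm}\label{Legendre}
Let $V$ be a DVR with residue field $\F_q$, let $n\ge1$, and let $C=\sum_{j=1}^n(q^j-1)$. For all $m\ge0$,
\[
\frac mC-\frac2{n+1}\log_q^+\frac mC-2n\ \le\ \ua_{q,n}(m)\le\mu(m)\le\lambda(m)\le a_{q,n}(m)\ \le\ \frac mC .
\]
\end{Thm}
\begin{proof}
By Theorem \ref{basis theorem}, only the two outer inequalities remain. We show by induction along the recursion that $u(m)\le m/\rate(u)$ for each sequence $u$. For \eqref{edge}, this is the first identity in \eqref{rates}. For a shuffle, if $\min_ku_k(m_k)=y$ in \eqref{maxmin}, then $m\ge\sum_kt_km_k\ge y\sum_kt_k\rate(u_k)$, and the second identity applies.

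For the lower bound, extend sequences to real $x\ge0$ by $u(x)=u(\fl x)$. Put $E_{q,n}(y)=\frac2{n+1}\log_q^+y+2n$. We claim that, for all $y\ge0$,
\begin{equation}\label{claim}
\ub_{q,n}(\beta_ny)\ge y-E_{q,n}(y),\qquad\ua_{q,n}(C_ny)\ge y-E_{q,n}(y).
\end{equation}
We use induction on $n$, for all $q$ at once. The claim is trivial for $y\le1$, and $\Gamma(1)\le1/2$. So we may also assume that it holds for $\Gamma(1)y$ in place of $y$.

By \eqref{maxmin}, a shuffle satisfies $u(\sum_kt_kx_k)\ge\min_ku_k(x_k)$ for real $x_k\geq0$. Also $\max(\fl x-n+1,0)\ge x-n$. Put $y_i=\Gamma(s_i)y$. Since $\ell_iJ_iy=y_{i-1}-y_i$, we obtain
\begin{align*}
\ub_{i-1}(J_iy)&\ge\ua_i(J_iy)+y_{i-1}-y_i-n\ell_i,\\
\ua_i(J_iy)&\ge\min\Big\{\ub_i(J_{i+1}y),\ \min_\psi\uu_{i,\psi}\big(\rate(u_{i,\psi})\,y_i\big)\Big\}.
\end{align*}
Apply these alternately, starting from $\ub_0(J_1y)$. We find that $y-\ub_{q,n}(\beta_ny)$ is at most the largest of the numbers
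\[
n+y_i-\uu_{i,\psi}\big(\rate(u_{i,\psi})\,y_i\big)\quad(0<i<r)\qquad\text{and}\qquad n+y_r-\ua_{q,n}(C_ny_r).
\]
Consider a number of the first kind, and put $e=e_i\ge2$. We have $ey_i\le y$ by Lemma \ref{green}, and $ef(\fl{n/(ef)}+1)\ge n+1$. By induction on $n$, the number is at most
\[
n+\frac1eE_{q^f,\fl{n/(ef)}}(ey_i)\le n+\frac2{n+1}\log_q^+y+\frac{2n}{e^2f}\le E_{q,n}(y).
\]
The last number is at most $n+1\le E_{q,n}(y)$ if $y_r\le1$. Otherwise it is at most $n+E_{q,n}(y_r)$, and this equals $E_{q,n}(y)$ because $y_r=q^{-n(n+1)/2}y$. This proves the first inequality in \eqref{claim}. The second follows from it by \eqref{top} and \eqref{count}, since $E_{q^f,\fl{n/f}}\le E_{q,n}$. Finally, take $y=m/C$.
\end{proof}

\begin{Rem}
The error term is not $o(\log m)$ for any $q$ and $n$. Let $Q=q^n$ and $j=Q^t-1$. Then $b_{Q,1}(j)=j/\beta_1(Q)-t$. So, for $y=b_{Q,1}(j)+1$, we have $N_{b_{Q,1}}(y)\ge\beta_1(Q)y+(t-1)/2$. Every sequence $u$ on the right of \eqref{top} satisfies $N_u(y)\ge\rate(u)y$, and $b_{Q,1}$ is one of them. Hence $m=N_{a_{q,n}}(y)-1$ satisfies $\lambda(m)<y\le m/C-(t-3)/(2C)$. As $t\to\infty$, $t$ has the order of $\log m$.
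\end{Rem}

Next we show that the two bounds in Theorem \ref{basis theorem}(2) are close on average.

\begin{Thm}\label{mean gap}
For all $q$ and all $n\ge2$,
\[
\limsup_{M\to\infty}\frac1M\sum_{m<M}\big(a_{q,n}(m)-\ua_{q,n}(m)\big)\le38\,q^{-\ce{n/2}}.
\]
Consequently, the same bound holds for $\lambda-\mu$. Outside a set of degrees $m$ of upper density at most $38q^{-\ce{n/2}}$, we have
\[
\mu(m)=\ce{\ua_{q,n}(m)}=\fl{a_{q,n}(m)},
\]
and the corresponding polynomials $\underline G_m/\pi^{\mu(m)}$ are part of a regular basis of $\Int_K(M_n(V))$.
\end{Thm}
\begin{proof}
By Theorem \ref{basis theorem}, $\fl{a_{q,n}(m)}-\ce{\ua_{q,n}(m)}$ is a nonnegative integer, and it is at most $a_{q,n}(m)-\ua_{q,n}(m)$. So the consequences follow from the first assertion.

For a sequence $u$ of the recursion, we measure the area between $u$ and $\uu$ in two ways:
\begin{align*}
T_u(M)&=\sum_{m<M}\big(u(m)-\uu(m)\big),\\
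S_u(y)&=\sum_m\big(\min(y,u(m))-\min(y,\uu(m))\big)=\int_0^y\big(N_{\uu}(x)-N_u(x)\big)\,dx.
\end{align*}
The function $S_u$ is nondecreasing and additive under shuffles, and $S_{u/e}(y)=S_u(ey)/e$. Termwise comparison gives
\begin{equation}\label{areas}
S_u(y)\le T_u(N_{\uu}(y)),\qquad T_u(M)\le S_u(u(M)).
\end{equation}
Moreover, $u(m)$ and $\uu(m)$ are both asymptotic to $m/\rate(u)$. For $a_{q,n}$ and $b_{q,n}$ this was shown in the proof of Theorem \ref{Legendre}, and for the other sequences it follows from \eqref{rates}.

Put $L_n=\frac43\fl{\log_2n}$ and $b=b_{q,n}$. We prove by induction on $n$ that
\begin{equation}\label{area claim}
\limsup_{y\to\infty}S_b(y)/y\le L_n\beta_n .
\end{equation}
For $n=1$ we have $S_b=0$. Let $n\ge2$, and put $\gamma=q\Gamma(1)\le1/4$. Starting from $y_0=y$, define $M_i=N_{\ub_{i-1}}(y_{i-1})$ and $y_i=a_i(M_i)$ for $1\le i\le r$. As $y\to\infty$, we have $M_i\sim J_iy$ and $y_i\sim\Gamma(s_i)y$. Rule \eqref{edge} and its lower version give $T_{b_{i-1}}(M)\le T_{a_i}(M)+(n-1)\ell_iM$. By \eqref{areas} and \eqref{vertex},
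\[
S_{b_{i-1}}(y_{i-1})\le(n-1)\ell_iM_i+S_{b_i}(y_i)+\sum_\psi e_if\,S_{u_{i,\psi}}(y_i).
\]
We add these inequalities for $1\le i\le r$, noting that $\sum_i\ell_iJ_i=1-\Gamma(1)<1$. At $i=r$, the sequence $b$ occurs $q$ times on the right.

Every other $u=u_{i,\psi}$ comes from a value of $n$ that is at most half as large. By induction, $\limsup S_u(y)/y\le(L_n-\frac43)\rate(u)$. By \eqref{rates}, the sum of $e_if\,\rate(u)\Gamma(s_i)$ over these sequences is
\[
J_1-J_{r+1}-(q-1)\beta_n\Gamma(1)=(1-\gamma)\beta_n .
\]
Since $n-1\le\beta_n\le\frac43(1-\gamma)\beta_n$, we conclude that
\[
S_b(y)\le qS_b(y_r)+\big(L_n(1-\gamma)\beta_n+o(1)\big)y .
\]
Fix $c>L_n(1-\gamma)\beta_n$ and $\gamma'$ with $\gamma<\gamma'<1$. There is $y^*>0$ such that $S_b(y)\le qS_b(\gamma'y/q)+cy$ for $y\ge y^*$. Iterate this until the argument first falls below $y^*$, say after $j$ steps. Then $S_b(y)\le cy/(1-\gamma')+q^jS_b(y^*)$, and $q^j=O((\gamma')^jy)=o(y)$. This proves \eqref{area claim}.

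Now let $k=\fl{n/2}$. By \eqref{top} and \eqref{area claim},
\[
\limsup_{y\to\infty}S_{a_{q,n}}(y)/y\le\sum_{f=1}^kq^f\fl{n/f}\,L_{\fl{n/f}} .
\]
For $f=k-j$ we have $\fl{n/f}\le2j+3$, and hence $L_{\fl{n/f}}\le\frac43(j+1)$. The sum is therefore at most
\[
\tfrac43\,q^k\sum_{j\ge0}(2j+3)(j+1)2^{-j}=\tfrac{112}3\,q^k<38q^k .
\]
Finally, $a_{q,n}(M)\le M/C_n\le M/q^n$, so $T_{a_{q,n}}(M)\le S_{a_{q,n}}(M/q^n)$ by \eqref{areas}. The theorem follows.
\end{proof}

\section{Null Polynomials and Int-decomposable Algebras}\label{applications}

We first draw some consequences over a DVR, and then return to algebras over Dedekind domains.

\subsection{Local case}

A polynomial over $V/\pi^kV$ induces a \emph{scalar polynomial function} on $M_n(V/\pi^kV)$. It is a \emph{null polynomial} if this function is zero. The null polynomials are described for $k=1$ in \cite{BCL} and for $k\le q$ in \cite{PWprop}. We can now treat large $k$.

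\begin{Cor}\label{null}
Fix $q$ and $n$, and let $C=\sum_{j=1}^n(q^j-1)$. As $k\to\infty$, the least degree of a monic null polynomial of $M_n(V/\pi^kV)$ is $Ck+O(\log k)$. The number of scalar polynomial functions on $M_n(V/\pi^kV)$ is
\[
q^{\,Ck^2/2+O(k\log k)}.
\]
\end{Cor}
\begin{proof}
A polynomial $g\in V[X]$ is null modulo $\pi^k$ exactly when $g/\pi^k\in R_n$. So the least degree is $N_\mu(k)$, which is $Ck+O(\log k)$ by Theorem \ref{Legendre}. Take a regular basis $g_m/\pi^{\mu(m)}$ of $R_n$ with $g_m\in V[X]$ monic. The $g_m$ form a basis of $V[X]$. Hence $V[X]/(V[X]\cap\pi^kR_n)$ has length $\sum_m\max(k-\mu(m),0)=\sum_{j=1}^kN_\mu(j)$.
\end{proof}

\begin{Ex}
Let $q=2$ and $n=3$, so that $C=11$. Starting from $b_{2,1}=(0,1,3,4,7,\ldots)$, the recursion gives
\[
6\,b_{2,3}=(0,2,4,6,9,12,14,16,18,22,26,28,30,32,36,38,40,42,45,48,\ldots).
\]
In this range, $\ub_{2,3}$ is $b_{2,3}$ preceded by two more zeros. By \eqref{top}, $a_{2,3}=b_{2,3}^{\wedge2}\wedge b_{4,1}^{\wedge2}\wedge b_{8,1}^{\wedge6}$, and similarly for $\ua_{2,3}$. We obtain the following table.
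\[
\begin{array}{l|cccccccc}
k&1&2&3&4&5&6&7&8\\\hline
\text{least $m$ with }\fl{a_{2,3}(m)}\ge k&14&26&40&52&62&74&88&100\\
\text{least $m$ with }\ce{\ua_{2,3}(m)}\ge k&14&28&40&54&62&76&88&102
\end{array}
\]
Thus the least degrees of monic null polynomials of $M_3(\Z/8\Z)$, $M_3(\Z/32\Z)$, and $M_3(\Z/128\Z)$ are exactly $40$, $62$, and $88$.
\end{Ex}

An element of $\olR_n\setminus R_n$ is called \emph{properly integral}. Put $\delta=q+q^2+\cdots+q^n$. For $n\ge2$, Peruginelli and Werner \cite[Constr.~2.1, Thm.~2.2]{PWprop} exhibited a properly integral polynomial of degree $q(\delta-1)$, and raised the question of whether its degree is minimal. They proved that it is when $n=2$ and $V=\Z_{(p)}$ \cite[Cor.~4.21]{PWprop}.

\begin{Cor}\label{optimal}
Let $n\ge2$. Then $\mu(m)=\lambda(m)=\fl{m/\delta}$ for $m<q(\delta-1)$. The least degree of a properly integral polynomial over $\Int_K(M_n(V))$ is $q(\delta-1)$.
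\end{Cor}
\begin{proof}
We first check that $b_{Q,k}(m)=m/k$ for $m\le k(Q-1)$. This is clear for $k=1$. For $k\ge2$ we have $s_1=1/k$, and $a_1$ is the shuffle of $b_1$ with $k(Q-1)$ copies of $b_{Q,1}/k=(0,1/k,\ldots)$. So $a_1(m)=0$ for $m\le k(Q-1)$, as needed. We also see that $a_1(m)\le1/k$ for $m\le2k(Q-1)$, whence $b_{Q,k}(kQ-2)<Q$.

It follows that $N_{b_{Q,k}}(y)=ky$ for integers $0\le y<Q$, and that $N_{b_{q,n}}(q)\ge nq-1$. Since $\sum_{\deg\psi\le n}f\fl{n/f}=\delta$, formula \eqref{top} gives
\[
N_{a_{q,n}}(y)=\delta y\quad(y=0,1,\ldots,q-1),\qquad N_{a_{q,n}}(q)\ge\delta q-q .
\]
So $\lambda(m)\le\fl{m/\delta}$ for $m<q(\delta-1)$.

On the other hand, $\Phi=\prod_{j=1}^n(X^{q^j}-X)$ has degree $\delta$, and it is divisible modulo $\pi$ by every monic polynomial of degree $n$. Hence $\Phi/\pi\in R_n$, and $\mu(m)\ge\fl{m/\delta}$. So the two sequences agree for $m<q(\delta-1)$, and $R_n$ and $\olR_n$ have the same elements in these degrees. The polynomial of \cite{PWprop} shows that they differ in degree $q(\delta-1)$.
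\end{proof}

\subsection{Global case}\label{global}

Let $D$, $K$, and $A$ be as in the introduction. For a ring between $D[X]$ and $\Int(D)$, the coefficients of $X^m$ in its elements of degree at most $m$ form a fractional ideal, called the $m$th \emph{characteristic ideal}. We write $m!_A$ for the inverse of the $m$th characteristic ideal of $\Int_K(A)$. For $A=D=\Z$, this is the ideal generated by $m!$.

We use the following results of Peruginelli and Werner \cite[Thms.~2.10 and 3.6]{PWdec}. If $A$ is $\Int_K$-decomposable and $P$ is a nonzero prime of $D$, then $A/PA\cong\bigoplus_{i=1}^tM_n(\F_q)$ for some $t$, $n$, and $q$. Moreover, $\widehat A_P\cong\bigoplus_{i=1}^tM_n(T)$, where $T$ is the unramified extension of $\widehat D_P$ with residue field $\F_q$.

\begin{Thm}\label{decomposable}
Let $A$ be $\Int_K$-decomposable. Then the coefficients of $X^m$ in the elements of $\Int(A)$ of degree at most $m$ form the set $(m!_A)^{-1}A$. If $P$ is a nonzero prime of $D$ with $A/PA\cong\bigoplus_{i=1}^tM_n(\F_q)$, then
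\[
\ce{\ua_{q,n}(m)}\le v_P(m!_A)\le\fl{a_{q,n}(m)}.
\]
Both inequalities are equalities outside a set of $m$ of upper density at most $38q^{-\ce{n/2}}$, and
\[
v_P(m!_A)=\frac m{(q-1)+(q^2-1)+\cdots+(q^n-1)}+O(\log m).
\]
\end{Thm}
\begin{proof}
The formation of $\Int(A)$ and $\Int_K(A)$ commutes with localization \cite[Prop.~3.2]{Wer}. So we may assume that $D$ is a DVR with uniformizer $\pi$. Then $A$ has a basis $\{\alpha_j\}$, and $\Int(A)=\bigoplus_j\Int_K(A)\alpha_j$. This proves the first assertion.

Since $A$ is dense in $\widehat A_P$, the ring $\Int_K(A)$ consists of the polynomials in $K[X]$ that map $M_n(T)$ into itself. Let $F$ be the fraction field of $T$; note that $\pi$ is also a uniformizer of $T$. We claim that $\Int_K(A)$ and $\Int_F(M_n(T))$ have the same characteristic sequence. One inequality follows from the inclusion of the first ring in the second.

For the other, let $g\in T[X]$ be monic with $g/\pi^k\in\Int_F(M_n(T))$. The Galois group of $F$ over $\widehat K_P$ preserves $\Int_F(M_n(T))$, and $T$ contains an element $c$ of trace $1$. So the coefficientwise trace of $cg$ is a monic polynomial over $\widehat D_P$ with the same degree and the same property. Approximating it modulo $\pi^k$ by a monic polynomial over $D$ proves the claim. Now apply Theorems \ref{basis theorem}, \ref{Legendre}, and \ref{mean gap} to $T$. (For $n=1$ the two bounds always coincide.)
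\end{proof}

For a number field $K$, let $\Pi_q$ be the product of the prime ideals of $O_K$ of norm $q$. Ostrowski showed that $\Int(O_K)$ has a regular basis if and only if every $\Pi_q$ is principal (see \cite[Chap.~II]{CaCh}). Such a field is called a \emph{P\'olya field}. Because $\lambda$ depends only on $q$ and $n$, even at primes of small residue characteristic, the criterion carries over to matrices.

\begin{Cor}\label{Polya}
Let $K$ be a number field and let $n\ge2$. The $m$th characteristic ideal of the integral closure of $\Int_K(M_n(O_K))$ is
\[
\prod_q\Pi_q^{-\fl{a_{q,n}(m)}}.
\]
This integral closure has a regular basis if and only if $K$ is a P\'olya field.
\end{Cor}
\begin{proof}
Integral closure commutes with localization, so the formula follows from Theorem \ref{basis theorem}. A regular basis exists if and only if all the characteristic ideals are principal \cite[Prop.~II.1.4]{CaCh}. This holds if every $\Pi_q$ is principal. Conversely, take $m=q+\cdots+q^n$. By Corollary \ref{optimal}, $\Pi_q$ then has exponent $-1$ in the product, while $\Pi_{q'}$ has exponent $0$ for $q'>q$. So, if the characteristic ideals are principal, each $\Pi_q$ is principal by induction on $q$.
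\end{proof}

Our last corollary shows that, for $n\ge2$, the denominators in $\Int_\Q(M_n(\Z))$ grow only exponentially, in contrast with Example \ref{classical}. We identify $m!_{M_n(\Z)}$ with its positive generator.

\begin{Cor}\label{Stirling}
For fixed $n\ge2$,
\[
\log m!_{M_n(\Z)}=m\sum_{p\text{ prime}}\frac{\log p}{(p-1)+(p^2-1)+\cdots+(p^n-1)}+O(m^{1/n}).
\]
\end{Cor}
\begin{proof}
The error is the sum over $p$ of $\big(m/C_n(p)-v_p(m!_{M_n(\Z)})\big)\log p$. By Theorem \ref{Legendre}, each term is nonnegative. For $p\le m^{1/n}$ it is $O(\log m)$, uniformly in $p$. For $p>m^{1/n}$ it is at most $mp^{-n}\log p$. By Chebyshev's estimate for the number of primes, each range contributes $O(m^{1/n})$.
\end{proof}

\end{document}
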